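\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Weakly mixing subalgebras are mixing\\ along a single unitary operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A\subset B\subset M$ be separable finite von Neumann algebras with $A$ diffuse. Cameron, Fang and Mukherjee proved that $B\subset M$ is weakly mixing relative to $A$ exactly when every $x\in M$ with $Ax\subset\sum_{i=1}^nx_iB$ lies in $B$. We show that the sequence of unitary operators in their theorem can always be taken to be the powers of one Haar unitary operator. These powers can be made mixing of all orders, at any prescribed rate on a given countable set. Moreover, they lie in a subalgebra $D\subset A$ for which $L^2(M)\ominus L^2(B)$ is a coarse $D$--$B$ bimodule. If $A$ is of type $\mathrm{II}_1$, then $D$ can be a hyperfinite factor with $D'\cap M=A'\cap M$. No factoriality or irreducibility is assumed. In particular, every singular masa in a separable $\mathrm{II}_1$ factor has the asymptotic homomorphism property of Sinclair and Smith.
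\end{abstract}

\section{Introduction}

In~\cite{SS}, Sinclair and Smith introduced a criterion for the singularity of a masa $B$ in a $\mathrm{II}_1$ factor $M$. The masa has their \emph{asymptotic homomorphism property} if there is one unitary operator $u\in B$ such that
\[
\lim_{|k|\to\infty}\|\E_B(xu^ky)-\E_B(x)u^k\E_B(y)\|_2=0,\quad\forall x,y\in M.
\]
Robertson, Sinclair and Smith~\cite{RSS} noticed that the criterion survives when the powers of $u$ are replaced by an arbitrary sequence of unitary operators in $B$. The resulting \emph{weak} asymptotic homomorphism property is also called weak mixing, following Jolissaint and Stalder~\cite{JS}. Sinclair, Smith, White and Wiggins~\cite{SSWW} proved that every singular masa has the weak property.

Cameron, Fang and Mukherjee~\cite{CFM} treated arbitrary inclusions $A\subset B\subset M$ of finite von Neumann algebras. We say that $B\subset M$ is \emph{weakly mixing relative to $A$} if for every finite set $F\subset M\ominus B$ and every $\eps>0$, some unitary operator $u\in A$ satisfies
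\[
\|\E_B(xuy)\|_2<\eps,\quad\forall x,y\in F.
\]
For separable $M$ this agrees with their definition by sequences. Their main theorem \cite[Theorem 5.1]{CFM}, which builds on Popa's intertwining technique~\cite{Po2}, says that this holds if and only if every $x\in M$ satisfying $Ax\subset\sum_{i=1}^nx_iB$ for some $x_1,\ldots,x_n\in M$ belongs to $B$. Fang, Gao and Smith~\cite{FGS} obtained a version for triples of algebras, extending work of Chifan~\cite{Ch}. These theorems give no algebraic relation between the unitary operators they produce, and no rate of convergence.

In this paper we show that the same hypothesis gives much more. Let $M$ be separable and $A$ diffuse. Given a countable set $X\subset M\ominus B$ and positive numbers $\eps_1,\eps_2,\ldots$, we find a Haar unitary operator $u\in A$ such that, for all $n\geq1$ and $x_0,\ldots,x_n\in X$,
\[
\|\E_B(x_0u^{k_1}x_1\cdots u^{k_n}x_n)\|_2\leq\eps_{\min_i|k_i|}
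\]
once $\min_i|k_i|$ is large enough. Furthermore, $u$ lies in a subalgebra $D\subset A$ such that $L^2(M)\ominus L^2(B)$ is a coarse $D$--$B$ bimodule, and every bounded weakly null sequence in $D$ is mixing of all orders. Already for $n=1$ and without a rate, it follows that the asymptotic homomorphism property is equivalent to its weak form. We have not found this in the literature, even for masas.

The closest earlier results are due to Popa. In \cite[Theorem 1.1]{Po5} he proved that if $P$ is an irreducible subfactor of a separable $\mathrm{II}_1$ factor $M$ and $P\not\prec_MQ$, then $P$ contains a hyperfinite subfactor which is coarse in $M$ and coarse with respect to $Q$. He also obtained there a hyperfinite subfactor of $P$ with a multiple mixing property. We borrow from that paper the plan of building $D$ as an infinite tensor product, one factor at a time. Its hypotheses exclude abelian $P$, and so say nothing about a given singular masa. For a singular masa $B$, Popa proved in \cite[Theorem 0.2]{Po3} that the \emph{ultrapower} $B^\omega$ contains a diffuse subalgebra free from a given countable subset of $M^\omega\ominus B^\omega$; see also~\cite{Po4}. Our subalgebra lies in $B$ itself. More recently, Jeong~\cite{Je} related weak mixing of bimodules to a flattening property of completely positive maps, for irreducible subfactors and along nets of unitary operators. The paper is arranged in four further sections.

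Section~\ref{S:sym} produces self-adjoint unitary operators which are almost mixing and commute with a given finite dimensional algebra. It combines Popa's partition argument from~\cite{Po1} with an average over random signs. Similar averages are used in~\cite{FIT,Je}.

In Section~\ref{S:haar} we assemble such operators $s_1,s_2,\ldots$ into the unitary operator $\exp(\frac{i\pi}{2}\sum_l s_l/l)$. Its high powers have small martingale differences, so a second order expansion, as in Lindeberg's proof of the central limit theorem, controls words of every length. The underlying idea that a random function smooths out a measure goes back to Kahane~\cite{Ka}.

Section~\ref{S:main} contains the main result, Theorem~\ref{T:main}. Its central estimate is uniform over the unit ball of $D$. The proof is modelled on the Bellman function proof of the martingale Carleson embedding theorem.

In Section~\ref{S:further} we deduce a statement about arbitrary weakly mixing bimodules. It removes factoriality and irreducibility from the part of Popa's theorem which concerns coarseness with respect to $Q$, and it applies to the triples of~\cite{Ch,FGS}. We then give examples showing the limits of Theorem~\ref{T:main}.

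We end the introduction with notation. The algebra $M$ carries a faithful normal tracial state $\tau$, subalgebras are unital, and \emph{separable} means having separable predual. We write $\E_N$ for the trace-preserving conditional expectation onto a subalgebra $N$, and $M\ominus N$ for its kernel. The subscript in $(N)_1$ denotes the unit ball in operator norm. For $y\in M$ we put
\[
y^\circ=y-\E_B(y).
\]
A unitary operator $u$ is \emph{Haar} if $\tau(u^k)=0$ for all $k\neq0$. A \emph{partition} in $N$ is a finite family $P$ of projections of $N$ with sum $1$. On any Hilbert $N$-bimodule, $\Pi_P(\xi)=\sum_{p\in P}p\xi p$ defines an orthogonal projection. The basic construction $\langle M,e_B\rangle$ has the trace $\Tr(xe_By)=\tau(xy)$; see~\cite{SS2}.

\section{Self-adjoint unitary operators in relative commutants}\label{S:sym}

Throughout this section and the next, $A\subset B\subset M$, the algebra $A$ is diffuse, and $B\subset M$ is weakly mixing relative to $A$. Separability is not needed. Let $\cH$ be the closed linear span of $\{xe_By:x,y\in M\ominus B\}$ in $L^2(\langle M,e_B\rangle,\Tr)$. It is an $A$-bimodule. For $x,y,x',y'\in M\ominus B$ and $a\in A$,
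\begin{equation}\label{E:inner}
\langle a(xe_By)a^*,x'e_By'\rangle=\tau\big(\E_B(x'^*ax)\,\E_B(ya^*y'^*)\big).
\end{equation}
The first two lemmas are standard, and we include their short proofs.

\begin{Lemma}\label{L:central}
If $C\subset A$ is a finite dimensional subalgebra, then $\cH$ has no nonzero $(C'\cap A)$-central vector.
\end{Lemma}
\begin{proof}
By weak mixing, \eqref{E:inner} and density, there is a net of unitary operators $u_\lambda\in A$ with $\langle u_\lambda\xi u_\lambda^*,\xi\rangle\to0$ for all $\xi\in\cH$. So $\cH$ has no nonzero $A$-central vector.

Next let $p\in A$ be a projection, and suppose that $\xi=p\xi p$ commutes with $pAp$. There are central projections $z$ of $A$, increasing to the central support of $p$, each of which is a finite sum $z=\sum_iv_iv_i^*$ with $v_i\in A$ partial isometries and $v_i=v_ip$. Put $\eta=\sum_iv_i\xi v_i^*$. For $a\in A$,
\[
a\eta=\sum_{i,j}v_j(v_j^*av_i)\xi v_i^*=\sum_{i,j}v_j\xi v_j^*av_iv_i^*=\eta a.
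\]
Thus $\eta=0$. Since $p\eta p=\sum_i\xi pv_iv_i^*p=\xi z$, we obtain $\xi=0$.

Finally, let $\xi$ be $(C'\cap A)$-central, and let $(e_{ij})$ be matrix units for a simple summand of $C$. Then $e_{1i}\xi e_{j1}$ commutes with $e_{11}Ae_{11}=e_{11}(C'\cap A)$, so it is zero. As $\xi$ also commutes with the center of $C$, it follows that $\xi=0$.
\end{proof}

\begin{Lemma}\label{L:partition}
Let $N$ be a von Neumann algebra, and let $\xi$ be a vector in a Hilbert $N$-bimodule which is orthogonal to all $N$-central vectors. Then there is a partition $P$ in $N$ with $\|\Pi_P(\xi)\|^2\leq\frac34\|\xi\|^2$.
\end{Lemma}
\begin{proof}
We may assume $\xi\neq0$. Consider the closed convex hull of the vectors $u\xi u^*$, with $u\in N$ unitary. Its element of least norm is central and is orthogonal to all central vectors, so it is zero. Hence $\re\langle u\xi u^*,\xi\rangle<\frac12\|\xi\|^2$ for some $u$, which we may take to have finite spectrum. Let $P$ be the spectral partition of $u$. Then $\Pi_P(\xi)=\Pi_P(\frac12(\xi+u\xi u^*))$, and $\|\frac12(\xi+u\xi u^*)\|^2\leq\frac34\|\xi\|^2$.
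\end{proof}

The following proposition is what we need from this section.

\begin{Proposition}\label{P:sym}
Let $C\subset A$ be a finite dimensional subalgebra, $V\subset M$ a finite dimensional subspace, and $\delta>0$. There is a self-adjoint unitary operator $s\in C'\cap A$ such that $\E_C(s)=0$ and
\[
|\tau(sy)|\leq\delta\|y\|,\qquad\|\E_B(y^\circ sz^\circ)\|_2\leq\delta\|y\|\|z\|,\quad\forall y,z\in V.
\]
\end{Proposition}
\begin{proof}
Fix a basis $F$ of $V$ consisting of contractions. It is enough to make the two left-hand sides arbitrarily small for $y,z\in F$. Let $\eps>0$ and
\[
T=\sum_{y\in F}\big(y^\circ e_B(y^\circ)^*+(y^\circ)^*e_By^\circ\big)\in\cH.
\]
If $P$ is a partition in $C'\cap A$, then Lemmas~\ref{L:central} and~\ref{L:partition}, applied to $(C\vee P)'\cap A$, give a refinement of $P$ in $C'\cap A$ for which $\|\Pi_P(T)\|^2$ drops by a factor of at least $\frac34$. Starting from the minimal central projections of $C$ and iterating, we reach a partition $P$ with $\|\Pi_P(T)\|^2<\eps$. Since $C'\cap A$ is diffuse, a further refinement gives $\tau(p)<\eps$ for all $p\in P$.

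Write each $p\in P$ as $p^++p^-$, with $p^\pm\in C'\cap A$ projections of equal trace, and put $g_p=p^+-p^-$. The element $\E_C(g_p)$ is central in $C$ and is orthogonal to every minimal central projection of $C$, so it is zero. Let $s=\sum_p\pm g_p$, with independent uniform signs. By~\eqref{E:inner},
\[
\sum_{y,z\in F}\|\E_B(y^\circ sz^\circ)\|_2^2\leq\Tr(sTsT).
\]
The mean of the right-hand side is
\[
\sum_p\Tr(g_pTg_pT)\leq\sum_p\|pTp\|_{2,\Tr}^2<\eps.
\]
For $y\in F$, the mean of $|\tau(sy)|^2$ is $\sum_p|\tau(g_py)|^2\leq\sum_p\tau(p)^2<\eps$. So for some choice of signs, the sum of all these squares is less than $(1+|F|)\eps$.
\end{proof}

\section{Haar unitary operators with mixing powers}\label{S:haar}

Whenever $D_0\subset D_1\subset\cdots$ are finite dimensional subalgebras of $B$, we write
\[
D=\Big(\bigcup_lD_l\Big)'',\qquad\E_l=\E_{D_l},\qquad\Delta_l=\E_l-\E_{l-1}.
\]
Note that $\sum_l\|\Delta_l(a)\|_2^2\leq1$ for $a\in(D)_1$.

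\begin{Lemma}\label{L:harmonic}
For $l\geq1$, let $s_l\in D_{l-1}'\cap D_l$ be a self-adjoint unitary operator with $\E_{l-1}(s_l)=0$. Then
\[
u=\lim_{l\to\infty}\prod_{m=1}^l\exp\Big(\frac{i\pi s_m}{2m}\Big)
\]
exists in the trace norm and is a unitary operator in $D$. For $k\neq0$ we have the following.
\begin{enumerate}
\item $\E_l(u^k)=0$ whenever $0\leq l<|k|$. In particular, $u$ is Haar.
\item $\Delta_l(u^k)=\alpha s_l$ for some $\alpha\in D_{l-1}$.
\item $\|\Delta_l(u^k)\|\leq1/|k|$ for all $l$, and $\sum_l\|\Delta_l(u^k)\|^2\leq1$.
\end{enumerate}
\end{Lemma}
\begin{proof}
The $s_l$ commute and are orthonormal. So $\sum_ls_l/l$ converges in $L^2$, and the partial products $u_l$ converge in the trace norm. Since $\exp(i\theta s_m)=\cos\theta+is_m\sin\theta$, taking the expectations one at a time gives
\[
\E_l(u^k)=c_l\,u_l^k,\qquad\text{where }c_l=\prod_{m>l}\cos\frac{\pi k}{2m}.
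\]
If $l<|k|$, the factor with $m=|k|$ vanishes. This proves 1. We also obtain
\[
\Delta_l(u^k)=ic_l\sin\Big(\frac{\pi k}{2l}\Big)u_{l-1}^ks_l,
\]
which proves 2. This element is a scalar multiple of a unitary operator, so its operator norm equals its trace norm. Hence $\sum_l\|\Delta_l(u^k)\|^2\leq1$.

It remains to bound $\|\Delta_l(u^k)\|$ for $l\geq|k|$. We use $\cos\theta\leq e^{-\theta^2/2}$ on $[0,\pi/2]$ and $\sum_{m>l}m^{-2}\geq1/(2l)$. With $t=k^2/l$, these give
\[
\|\Delta_l(u^k)\|\leq\frac{\pi}{2|k|}\,te^{-\pi^2t/16}\leq\frac{8}{\pi e|k|}<\frac1{|k|}.\qedhere
\]
\end{proof}

We now set up an expansion which will be used twice. A \emph{word of length $n\geq0$} is an expression
\[
w=x_0a_1x_1\cdots a_nx_n,\qquad x_i\in(M\ominus B)_1,\quad a_i\in(D)_1.
\]
Its \emph{subwords} are the words $x_pa_{p+1}\cdots a_qx_q$ with $p\leq q$. Let $w_l$ be the result of replacing each $a_i$ by $\E_l(a_i)$, and put $W_l=\E_B(w_l)$. Then $W_l\to\E_B(w)$ in the trace norm, and
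\begin{equation}\label{E:expand}
w_l-w_{l-1}=\sum_Sy_0d_1y_1\cdots d_ry_r.
\end{equation}
Here $S=\{i_1<\cdots<i_r\}$ runs over the nonempty subsets of $\{1,\ldots,n\}$, and $d_t=\Delta_l(a_{i_t})$. Each $y_t$ is a contraction of the form $w'_{l-1}$, where $w'$ is a subword of length less than $n$. For the terms with $r=1$ we use
\begin{equation}\label{E:single}
\E_B(ydz)=\E_B(y)d\,\E_B(z)+\E_B(y^\circ dz^\circ),\quad d\in B.
\end{equation}

Given a finite set $F\subset M$, a finite dimensional subalgebra $C$ and an integer $N\geq1$, let $U$ be the set of products of at most $10N$ elements of $F\cup F^*\cup C$. Let $V(F,C,N)$ be the linear span of the products of at most $10N$ elements of $U\cup\E_B(U)$. This space is finite dimensional. It is chosen to contain all the test elements which occur below.

\begin{Proposition}\label{P:haar}
Let $C\subset A$ be a finite dimensional subalgebra, $F\subset(M\ominus B)_1$ a finite set, $N\geq1$ and $\eps>0$. There are an integer $\kappa\geq1$ and a unitary operator $u\in C'\cap A$ such that $\E_C(u^k)=0$ for $k\neq0$ and
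\[
\|\E_B(x_0u^{k_1}x_1\cdots u^{k_n}x_n)\|_2<\eps
\]
whenever $1\leq n\leq N$, $x_i\in F$ and $|k_i|\geq\kappa$.
\end{Proposition}
\begin{proof}
In this proof $K$ denotes constants depending only on $N$. Fix $\kappa$, to be specified at the end, and put $\delta_l=2^{-l}/\kappa$ and $D_0=C$. Inductively, let $s_l$ be given by Proposition~\ref{P:sym} for $D_{l-1}$, $V(F,D_{l-1},N)$ and $\delta_l$, and put $D_l=D_{l-1}\vee\{s_l\}$. Let $u$ be as in Lemma~\ref{L:harmonic}.

Consider the words with $x_i\in F$ and $a_i=u^{k_i}$, $|k_i|\geq\kappa$. Let $\eta_n\leq1$ be the supremum of $\|W_l\|_2$ over all $l$ and all such words of length at most $n$. Then $\eta_0=0$. Fix such a word of length $n$, where $1\leq n\leq N$, and put $\rho_l=\max_i\|\Delta_l(a_i)\|$. By Lemma~\ref{L:harmonic},
\[
W_0=0,\qquad\rho_l\leq1/\kappa,\qquad\sum_l\rho_l^2\leq N.
\]
Write $W=W_{l-1}$, $s=s_l$ and $d_t=\alpha_ts$ with $\alpha_t\in D_{l-1}$. We have
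\[
\|W_l\|_2^2-\|W\|_2^2=2\re\tau\big(W^*(w_l-w_{l-1})\big)+\|W_l-W\|_2^2.
\]
We insert \eqref{E:expand} into the first term on the right and distinguish three cases.

If $r=1$, then $|\tau(W^*y_0d_1y_1)|=|\tau(s\,y_1W^*y_0\alpha_1)|\leq\delta_l$.

If $r=2$, split $y_1=\E_B(y_1)+y_1^\circ$. The first part contributes at most $\rho_l^2\eta_{n-1}$. With $z=y_2W^*y_0\alpha_1$, the second part contributes
\[
|\tau(s(y_1\alpha_2)^\circ sz)|=\big|\tau\big(s\,\E_B((y_1\alpha_2)^\circ sz^\circ)\big)\big|\leq\delta_l.
\]

If $r\geq3$, the contribution is at most $\rho_l^3\leq\rho_l^2/\kappa$.

For the second term on the right, \eqref{E:expand} and \eqref{E:single} give
\[
\|W_l-W\|_2\leq K(\rho_l\eta_{n-1}+\delta_l+\rho_l^2).
\]
Altogether,
\[
\|W_l\|_2^2-\|W_{l-1}\|_2^2\leq K\big(\rho_l^2(\eta_{n-1}+1/\kappa)+\delta_l\big).
\]
Summing over $l$ yields $\eta_n^2\leq K(\eta_{n-1}+1/\kappa)$ for $1\leq n\leq N$. Since $\eta_0=0$ and $K$ depends only on $N$, we have $\eta_N<\eps$ provided $\kappa$ was chosen large enough in terms of $N$ and $\eps$. Now let $l\to\infty$.
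\end{proof}

As a consequence, Proposition~\ref{P:sym} extends to words of any length. For singular masas, this is essentially contained in~\cite{Po3}.

\begin{Corollary}\label{C:step}
Let $C,V,\delta$ be as in Proposition~\ref{P:sym}, and let $N\geq1$. There are commuting self-adjoint unitary operators $s,t\in C'\cap A$ such that
\begin{gather*}
\E_C(g)=0,\qquad|\tau(gy)|\leq\delta\|y\|,\\
\|\E_B(y_0^\circ g_1y_1^\circ\cdots g_ry_r^\circ)\|_2\leq\delta\prod_{i=0}^r\|y_i\|
\end{gather*}
for all $1\leq r\leq N$, all $g,g_i\in\{s,t,st\}$ and all $y,y_i\in V$.
\end{Corollary}
\begin{proof}
Fix a basis $F$ of $V$ whose elements have norm at most $\frac12$. By multilinearity, it suffices to bound the two quantities by an arbitrary $\eps>0$ for $y,y_i\in F$.

Let $f_1,f_2$ be the first two Rademacher functions on the circle, and let $f_3=f_1f_2$. Choose Fej\'er means $q_i$ of $f_i$ with $\|f_i-q_i\|_2<\eps/(2N)$. These trigonometric polynomials are bounded by $1$ and have no constant term. Let $\Lambda\geq1$ bound the sum of the moduli of the coefficients of each $q_i$.

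Take $u$ and $\kappa$ from Proposition~\ref{P:haar} for the set $\{y^\circ:y\in F\}$, with $\eps/(2\Lambda^N)$ in place of $\eps$. For $m\geq\kappa$, put $s=f_1(u^m)$ and $t=f_2(u^m)$. Since $u^m$ is Haar, replacing each $f_i(u^m)$ by $q_i(u^m)$ changes a word by at most $\eps/2$ in the trace norm. Expanding the polynomials then bounds the expectation of the original word by $\eps$.

Finally, each $f_i(u^m)$ lies in the $L^2$-closed span of the orthonormal set $\{u^k:|k|\geq m\}$. Hence $\E_C(f_i(u^m))=0$, and $|\tau(f_i(u^m)y)|<\eps$ for $y\in F$ when $m$ is large.
\end{proof}

\section{Relative weak mixing and mixing of all orders}\label{S:main}

A Hilbert $D$--$B$ bimodule is \emph{coarse} if the two actions extend to a normal representation of $D\,\bar\otimes\,B^{\op}$.

\begin{Definition}
Let $D\subset B\subset M$. The inclusion $B\subset M$ is \emph{mixing of all orders along $D$} if
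\[
\lim_{k\to\infty}\|\E_B(x_0a_{1,k}x_1\cdots a_{n,k}x_n)\|_2=0
\]
for all $n\geq1$, all $x_0,\ldots,x_n\in M\ominus B$, and all bounded sequences $(a_{i,k})_k$ in $D$ which tend to $0$ in the weak operator topology.
\end{Definition}

For $n=1$ and $D=B$, this is the mixing property of~\cite{CFM}. No condition is imposed on products of the $a_{i,k}$, so for larger $n$ it is a form of asymptotic freeness. We can now state the main result. The equivalence of its first two conditions is the theorem of Cameron, Fang and Mukherjee.

\begin{Theorem}\label{T:main}
Let $A\subset B\subset M$ be separable finite von Neumann algebras with $A$ diffuse. The following conditions are equivalent:
\begin{enumerate}
\item $B\subset M$ is weakly mixing relative to $A$;
\item every $x\in M$ such that $Ax\subset\sum_{i=1}^nx_iB$ for some $x_1,\ldots,x_n\in M$ belongs to $B$;
\item there is a unitary operator $u\in A$ such that
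\[
\lim_{|k|\to\infty}\|\E_B(xu^ky)\|_2=0,\quad\forall x,y\in M\ominus B;
\]
\item there is a diffuse subalgebra $D\subset A$ such that $L^2(M)\ominus L^2(B)$ is a coarse $D$--$B$ bimodule;
\item there is a diffuse subalgebra $D\subset A$ along which $B\subset M$ is mixing of all orders;
\item for every countable set $X\subset M\ominus B$ and every sequence $(\eps_k)$ of positive numbers, there is a Haar unitary operator $u\in A$ such that, for all $n\geq1$ and $x_0,\ldots,x_n\in X$,
\[
\|\E_B(x_0u^{k_1}x_1\cdots u^{k_n}x_n)\|_2\leq\eps_\kappa
\]
whenever $\kappa=\min_i|k_i|$ is sufficiently large in terms of $n,x_0,\ldots,x_n$.
\end{enumerate}
If these conditions hold and $X$ and $(\eps_k)$ are given, then one abelian algebra $D$ and one $u\in D$ satisfy 3--6 simultaneously. If $A$ is of type $\mathrm{II}_1$, then $D$ may instead be chosen to be a hyperfinite $\mathrm{II}_1$ factor with $D'\cap M=A'\cap M$.
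\end{Theorem}

Two consequences for masas are recorded before the proof. By \cite[Theorem 2.3]{SSWW}, a singular masa $B$ of a $\mathrm{II}_1$ factor satisfies condition 1 with $A=B$. So condition 3 and \eqref{E:single} give the first of them.

\begin{Corollary}\label{C:AHP}
Every singular masa in a separable $\mathrm{II}_1$ factor has the asymptotic homomorphism property.
\end{Corollary}

\begin{Corollary}\label{C:free}
Every singular masa $B$ in a separable $\mathrm{II}_1$ factor $M$ contains a diffuse subalgebra $D$ such that, for every free ultrafilter $\omega$ on $\mathbb N$, the subalgebras $M$ and $B\vee D^\omega$ of $M^\omega$ are free with amalgamation over $B$.
\end{Corollary}

The proof of Theorem~\ref{T:main} rests on three lemmas. In the first two, $F_1\subset F_2\subset\cdots$ are finite self-adjoint subsets of $(M\ominus B)_1$. Given a chain $(D_l)$, call a word $x_0a_1x_1\cdots a_nx_n$ \emph{$j$-admissible} if
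\[
n\leq j,\qquad x_i\in F_j,\qquad a_i\in(D)_1,\qquad\E_j(a_i)=0\quad\text{for all }i.
\]
Subwords and adjoints of $j$-admissible words are $j$-admissible.

\begin{Lemma}\label{L:bellman}
Let $D_0\subset D_1\subset\cdots$ be finite dimensional subalgebras of $B$, and let $\delta_l>0$. Suppose that for all $1\leq r\leq l$, all $d,d_t\in D_l\ominus D_{l-1}$ and all $y,y_t\in V(F_l,D_{l-1},l)$,
\begin{align}
|\tau(dy)|&\leq\delta_l\|d\|\|y\|,\label{E:a}\\
\|\E_B(y_0^\circ d_1y_1^\circ\cdots d_ry_r^\circ)\|_2&\leq\delta_l\prod_{t=1}^r\|d_t\|\prod_{t=0}^r\|y_t\|.\label{E:b}
\end{align}
If $j\geq1$ and $\delta=\sum_{l>j}\delta_l\leq1$, then every $j$-admissible word $w$ satisfies
\[
\|\E_B(w)\|_2\leq K_j\,\delta^{2^{-j}},
\]
where $K_j$ depends only on $j$.
\end{Lemma}
\begin{proof}
Here $K$ denotes constants depending only on $j$. The induction on the length has to carry a second quantity. For $0\leq n\leq j$, let $\gamma_n$ be the supremum of
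\[
\|W_L\|_2^2+\sum_{l=j+1}^L\|\Delta_l(a)W_{l-1}\|_2^2
\]
over all $L>j$, all $a\in(D)_1$ and all $j$-admissible words of length at most $n$. Then $\gamma_0=0$ and $\gamma_n\leq2$. By taking adjoints, $\gamma_n$ also bounds $\sum_{l>j}\|W_{l-1}\Delta_l(a)\|_2^2$. We shall prove that
\begin{equation}\label{E:rec}
\gamma_n\leq K(\sqrt{\gamma_{n-1}}+\delta),\quad1\leq n\leq j.
\end{equation}
This gives $\gamma_j\leq K\delta^{2^{1-j}}$, and the lemma follows on letting $L\to\infty$.

Fix $a\in(D)_1$ and a $j$-admissible word $w=x_0a_1\cdots a_nx_n$ with $n\geq1$. For $l>j$, let $\sigma_l$ be the largest of $\|\Delta_l(a)\|_2$ and the numbers $\|\Delta_l(a_i)\|_2$. Let $\beta_l$ be the largest of the numbers
\[
\|\Delta_l(a_i)\E_B(w'_{l-1})\|_2\quad\text{and}\quad\|\E_B(w'_{l-1})\Delta_l(a_i)\|_2,
\]
where $1\leq i\leq n$ and $w'$ is a subword of $w$ of length less than $n$. Then
\begin{equation}\label{E:sums}
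\beta_l\leq\sigma_l,\qquad\sum_{l>j}\sigma_l^2\leq K,\qquad\sum_{l>j}\beta_l^2\leq K\gamma_{n-1}.
\end{equation}

\emph{Step 1: the increments of $W_l$.} Fix $l>j$. Write $W_l-W_{l-1}=Z+Y$, where $Z$ is the sum of $\E_B(y_0)d_1\E_B(y_1)$ over the terms of \eqref{E:expand} with $r=1$. The operator norms of $Z$ and $Y$ are at most $K$. We claim that
\begin{equation}\label{E:ZY}
\|Z\|_2\leq K\beta_l,\qquad\|Y\|_1\leq K(\beta_l\sigma_l+\delta_l).
\end{equation}
The first inequality is immediate. By \eqref{E:single} and \eqref{E:b}, the terms with $r=1$ contribute at most $K\delta_l$ to $\|Y\|_1$. For $r\geq2$, write
\[
y_0d_1\cdots d_ry_r=y_0^\circ d_1\cdots d_ry_r^\circ+\sum_{t=0}^ry_0^\circ d_1\cdots y_{t-1}^\circ d_t\,\E_B(y_t)\,d_{t+1}y_{t+1}\cdots d_ry_r.
\]
The expectation of the first term is controlled by \eqref{E:b}. Each term of the sum contains a factor $d_t\E_B(y_t)$, or $\E_B(y_0)d_1$ when $t=0$, of trace norm at most $\beta_l$. Since $r\geq2$, it also contains another factor $d_{t'}$, of trace norm at most $\sigma_l$. By H\"older's inequality its $L^1$-norm is at most $K\beta_l\sigma_l$. As $\E_B$ contracts the $L^1$-norm, \eqref{E:ZY} follows. Consequently,
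\begin{equation}\label{E:square}
\|Z+Y\|_2^2\leq2\|Z\|_2^2+2\|Y\|\|Y\|_1\leq K(\beta_l\sigma_l+\delta_l).
\end{equation}

\emph{Step 2: a weighted norm.} Put
\[
R_l=2-\E_l(a)^*\E_l(a),\qquad\varphi_l=\tau(W_l^*R_lW_l).
\]
Then $1\leq R_l\leq2$, so $\varphi_l\geq\|W_l\|_2^2$. Also $\varphi_j=0$, because $W_j=0$. Write $W=W_{l-1}$, $c=\E_{l-1}(a)$ and $d=\Delta_l(a)$. Then
\[
R_l-R_{l-1}=-(d^*d+c^*d+d^*c),
\]
and therefore
\begin{align*}
\varphi_l-\varphi_{l-1}+\|dW\|_2^2={}&-2\re\tau(dWW^*c^*)+2\re\tau\big(W^*R_l(Z+Y)\big)\\
&+\tau\big((Z+Y)^*R_l(Z+Y)\big).
\end{align*}
The first term on the right is at most $K\delta_l$ by \eqref{E:a}, and the third is controlled by \eqref{E:square}. For the second,
\[
|\tau(W^*R_l(Z+Y))|\leq|\tau(W^*R_{l-1}Z)|+\|R_l-R_{l-1}\|_2\|Z\|_2+2\|Y\|_1.
\]
Here $\tau(W^*R_{l-1}Z)$ is a sum of $n$ terms $\tau(d_1\E_B(y_1)W^*R_{l-1}\E_B(y_0))$, each of modulus at most $K\delta_l$ by \eqref{E:a}. Moreover $\|R_l-R_{l-1}\|_2\leq K\sigma_l$. Together with \eqref{E:ZY}, these estimates give
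\[
\varphi_l-\varphi_{l-1}+\|\Delta_l(a)W_{l-1}\|_2^2\leq K(\beta_l\sigma_l+\delta_l).
\]
Summing over $j<l\leq L$, and using \eqref{E:sums} and the Cauchy--Schwarz inequality, we obtain \eqref{E:rec}.
\end{proof}

\begin{Lemma}\label{L:tower}
Suppose that $A$ is diffuse and $B\subset M$ is weakly mixing relative to $A$. Let $(\theta_j)$ be positive numbers. There are subalgebras $\cc1=D_0\subset D_1\subset\cdots$ of $A$, with $D_l\cong\cc^{2^l}$, and operators $s_l$ as in Lemma~\ref{L:harmonic}, such that
\begin{equation}\label{E:tower}
\|\E_B(w)\|_2\leq\theta_j\quad\text{for all $j\geq1$ and all $j$-admissible words $w$}.
\end{equation}
If $M$ is separable and $A$ is of type $\mathrm{II}_1$, the same holds with $D_l\cong M_{2^l}(\cc)$ and $D'\cap M=A'\cap M$. In both cases $L^2(D)$ has an orthonormal basis $G$ of unitary operators such that $G\cap D_l$ spans $D_l$ for each $l$.
\end{Lemma}
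\begin{proof}
Choose $t_j\in(0,1]$ with $K_jt_j^{2^{-j}}\leq\theta_j$, and put $\delta_l=2^{-l}\min_{j\leq l}t_j$. Then $\sum_{l>j}\delta_l\leq t_j$. By Lemma~\ref{L:bellman}, to obtain \eqref{E:tower} it is enough to arrange \eqref{E:a} and \eqref{E:b} at each step. Suppose that $D_{l-1}$ has been constructed, and put $V_l=V(F_l,D_{l-1},l)$.

\emph{The abelian case.} Let $C=D_{l-1}$. Apply Corollary~\ref{C:step} to $C$ and the span of $V_lC$, with $N=l$ and $\delta=\delta_l$. Put $s_l=s$ and $D_l=D_{l-1}\vee\{s\}$. Every $d\in D_l\ominus D_{l-1}$ equals $cs$ with $c\in C$ and $\|c\|=\|d\|$. Since $\tau(dy)=\tau(syc)$ and $y^\circ d=(yc)^\circ s$, both \eqref{E:a} and \eqref{E:b} hold. The products of finitely many distinct $s_l$ form the basis $G$.

\emph{The type $\mathrm{II}_1$ case.} Fix in advance a sequence $(z_l)$ in $M\ominus(A'\cap M)$ which is dense in the trace norm and in which every term is repeated infinitely often. Put
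\[
A_1=D_{l-1}'\cap A,\qquad z=\E_{D_{l-1}'\cap M}(z_l).
\]
Since $D_{l-1}$ is a matrix algebra, $A=D_{l-1}\vee A_1$. So $\E_{D_{l-1}'\cap M}$, which is the average over the unitary group of $D_{l-1}$, maps $A_1'\cap M$ into $A'\cap M$. It follows that $z$ is orthogonal to $A_1'\cap M$. By Lemma~\ref{L:partition}, there is a partition $P$ in $A_1$ with $\|\Pi_P(z)\|_2^2\leq\frac34\|z\|_2^2$.

The algebra $P'\cap A_1$ is of type $\mathrm{II}_1$, so it contains anticommuting self-adjoint unitary operators $v_1,v_2$. Apply Corollary~\ref{C:step} to $C=D_{l-1}\vee P\vee\{v_1,v_2\}$ and the span of $V_lC$, with $N=l$ and $\delta=3^{-l}\delta_l$. For $e=\sum_{p\in P}\pm p$, put
\[
S=ev_1s,\qquad T=v_2t.
\]
These are anticommuting self-adjoint unitary operators in $A_1$. Hence
\[
D_l=D_{l-1}\vee\{S,T\}\cong D_{l-1}\otimes M_2(\cc),
\]
and we take $s_l=S$. Each $d\in D_l\ominus D_{l-1}$ is a combination of $S,T,ST$ with coefficients in $D_{l-1}$ of norm at most $\|d\|$. Thus $d=c_1s+c_2t+c_3st$ with $c_i\in C$ and $\|c_i\|\leq\|d\|$. As before, \eqref{E:a} and \eqref{E:b} follow, whatever the signs in $e$. The basis $G$ consists of the finite products having one factor from $\{1,S,T,ST\}$ at each step.

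It remains to choose the signs. The mean of $eze$ over all signs is $\Pi_P(z)$, and $v_1s$ commutes with $P$. So the mean of $\re\langle SzS,z\rangle$ is
\[
\re\langle v_1s\,\Pi_P(z)\,v_1s,\Pi_P(z)\rangle\leq\tfrac34\|z\|_2^2.
\]
Choose signs for which $\re\langle SzS,z\rangle\leq\frac34\|z\|_2^2$. Then
\[
\|\E_{D_l'\cap M}(z_l)\|_2^2\leq\|\tfrac12(z+SzS)\|_2^2\leq\tfrac78\|\E_{D_{l-1}'\cap M}(z_l)\|_2^2.
\]
Each term of $(z_l)$ is treated infinitely often, and is therefore orthogonal to $D'\cap M$. By density, $D'\cap M=A'\cap M$.
\end{proof}

\begin{Lemma}\label{L:coarse}
Let $D$ and $G$ be as in Lemma~\ref{L:tower}, and let $(Q,\tau)$ be a finite von Neumann algebra. Let $\xi$ be a vector in a Hilbert $D$--$Q$ bimodule such that $\langle a\xi b,\xi\rangle=\tau(\Phi(a)b)$ for a linear map $\Phi:D\to Q$. If $\sum_{g\in G}\|\Phi(g)\|_2^2<\infty$, then the bimodule generated by $\xi$ is coarse.
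\end{Lemma}
\begin{proof}
The series $\Xi=\sum_gg^*\otimes\Phi(g)^{\op}$ converges in $L^2(D\,\bar\otimes\,Q^{\op})$. The identity
\[
\langle a\xi b,\xi\rangle=(\tau\otimes\tau)\big(\Xi\,(a\otimes b^{\op})\big)
\]
holds for $a\in G$ and $b\in Q$, and hence for all $a\in D$ by normality. So the positive functional defined by $\xi$ on the algebraic tensor product extends to a normal positive functional on $D\,\bar\otimes\,Q^{\op}$. The bimodule generated by $\xi$ is its GNS representation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
``$1\Leftrightarrow2$'' is \cite[Theorem 5.1]{CFM}. The implications ``$3\Rightarrow1$'' and ``$6\Rightarrow1$'' are immediate. So is ``$5\Rightarrow3$'', since a diffuse algebra contains a Haar unitary operator and its powers tend weakly to $0$.

``$4\Rightarrow3$''. Let $u\in D$ be Haar, and let $x,y\in M\ominus B$. The functional $a\otimes b^{\op}\mapsto\tau(xayb)$ is normal on $D\,\bar\otimes\,B^{\op}$. It is therefore a norm limit of finite sums of products of normal functionals. Hence
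\[
\|\E_B(xu^ky)\|_1=\sup_{b\in(B)_1}|\tau(xu^kyb)|\to0.
\]
The sequence is bounded in operator norm, so it also tends to $0$ in the trace norm.

Now assume 1, and let $X$ and $(\eps_k)$ be given. Choose the sets $F_j$ so that their union is trace norm dense in $(M\ominus B)_1$ and contains $x/\|x\|$ for every nonzero $x\in X$. Apply either case of Lemma~\ref{L:tower} with
\[
\theta_j=\min\{8^{-j},\ \eps_{j+1}/j\},
\]
and let $u\in D$ be the Haar unitary operator of Lemma~\ref{L:harmonic}. The algebra $D$ is diffuse. It is abelian in the first case, and it is a hyperfinite $\mathrm{II}_1$ factor with $D'\cap M=A'\cap M$ in the second. We check that $D$ and $u$ satisfy 3--6.

``$1\Rightarrow6$''. Let $x_0,\ldots,x_n\in X$ be nonzero, and put $j=\kappa-1$. By Lemma~\ref{L:harmonic}, $\E_j(u^{k_i})=0$ for all $i$. For large $\kappa$ we have $j\geq n$, $j\geq\prod_i\|x_i\|$ and $x_i/\|x_i\|\in F_j$. Then \eqref{E:tower} bounds the expectation in 6 by $j\theta_j\leq\eps_\kappa$.

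``$1\Rightarrow5$''. We may assume that $\|a_{i,k}\|\leq1$. By trace norm approximation, uniformly in $k$, we may also assume that $x_i\in F_j$ for all large $j$. Since $D_j$ is finite dimensional, $\|\E_j(a_{i,k})\|\to0$ as $k\to\infty$. Applying \eqref{E:tower} to the elements $\frac12(a_{i,k}-\E_j(a_{i,k}))$, we obtain
\[
\limsup_{k\to\infty}\|\E_B(x_0a_{1,k}x_1\cdots a_{n,k}x_n)\|_2\leq2^n\theta_j
\]
for all large $j$. This proves 5, and 3 follows for the same $u$.

``$1\Rightarrow4$''. Let $x\in\bigcup_jF_j$ and $\Phi(a)=\E_B(x^*ax)$, so that $\langle axb,x\rangle=\tau(\Phi(a)b)$. At most $4^{j+1}$ elements $g\in G$ lie in $D_{j+1}\ominus D_j$. For large $j$, each of them satisfies $\|\Phi(g)\|_2\leq8^{-j}$ by \eqref{E:tower}. By Lemma~\ref{L:coarse}, the $D$--$B$ bimodule generated by $x$ is coarse. These bimodules have dense span in $L^2(M)\ominus L^2(B)$, which is therefore coarse as well.
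\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:free}]
Take $A=B$, and let $D$ be the algebra just constructed. Since $B^\omega$ is abelian, the products $ba$ with $b\in B$ and $a\in D^\omega$ span a weakly dense $*$-subalgebra of $B\vee D^\omega$. Also $\E_B(ba)=b\,\E_D(a)$. So it is enough to show that $\E_B$ vanishes on alternating products of elements of $M\ominus B$ and $D^\omega\ominus D$.

The proof of ``$1\Rightarrow5$'', with limits taken along $\omega$, gives
\[
\E_{B^\omega}(x_0a_1x_1\cdots a_nx_n)=0,\qquad x_i\in M\ominus B,\quad a_i\in D^\omega\ominus D.
\]
This also holds for $n=0$. Letters from $D^\omega$ at either end can be moved outside $\E_{B^\omega}$, and the result follows.
\end{proof}

The last proof uses the commutativity of $B$. We have not proved amalgamated freeness of $M$ and $B\vee D^\omega$ for general $B$, where words containing factors such as $aba'$, with $a,a'\in D^\omega$ and $b\in B$, would also have to be controlled.

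\section{Further results and examples}\label{S:further}

We first pass from inclusions to bimodules, and then examine the hypotheses and conclusions of Theorem~\ref{T:main}.

\subsection{Weakly mixing bimodules}

Let $P$ and $Q$ be separable finite von Neumann algebras with fixed traces. Following~\cite{PS}, a separable Hilbert $P$--$Q$ bimodule $\cK$ is \emph{left weakly mixing} if there are unitary operators $u_n\in P$ such that
\begin{equation}\label{E:lwm}
\lim_{n\to\infty}\sup_{b\in(Q)_1}|\langle u_n\xi b,\eta\rangle|=0,\quad\forall\xi,\eta\in\cK.
\end{equation}
Call a vector \emph{bounded} if it is both left and right bounded. Such vectors are dense, and they have a $Q$-valued inner product $\langle\cdot,\cdot\rangle_Q$.

We use Shlyakhtenko's operator-valued semicircular construction~\cite{Sh}, in the form described in~\cite{KV}. Let $\cL$ be a separable Hilbert $P$-bimodule with an antiunitary involution $J$ satisfying $J(a\zeta b)=b^*J(\zeta)a^*$. Then there is a separable finite von Neumann algebra $M\supset P$ such that
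\[
L^2(M)=L^2(P)\oplus\bigoplus_{n\geq1}\cL^{\otimes_Pn}
\]
as $P$-bimodules, and every bounded $J$-fixed vector of $\cL$ is a self-adjoint element of $M$.

\begin{Proposition}\label{P:bimodule}
Suppose that $P$ is diffuse and $\cK$ is left weakly mixing. Then $P$ has a diffuse abelian subalgebra $D$ such that $\cK$ is a coarse $D$--$Q$ bimodule. If $P$ is of type $\mathrm{II}_1$, then $D$ may instead be a hyperfinite $\mathrm{II}_1$ factor. In either case, \eqref{E:lwm} holds with $u_n=u^n$ for every Haar unitary operator $u\in D$.
\end{Proposition}
\begin{proof}
Apply the construction above to $\cL=\cK\otimes_Q\overline{\cK}$, with $J(\xi\otimes\bar\eta)=\eta\otimes\bar\xi$. Then $L^2(M)\ominus L^2(P)=\cK\otimes_Q\cK_1$ for a $Q$--$P$ bimodule $\cK_1$.

Let $\xi,\xi'\in\cK$ be bounded. By \eqref{E:lwm}, the bounded sequence $c_n=\langle\xi',u_n\xi\rangle_Q$ tends to $0$ in $L^1(Q)$, and hence strongly. For $\eta,\eta'\in\cK_1$ and $b\in(P)_1$,
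\[
|\langle u_n(\xi\otimes\eta)b,\xi'\otimes\eta'\rangle|\leq\|c_n\eta\|\|\eta'\|\to0.
\]
By density, $\|\E_P(xu_ny)\|_1\to0$ for all $x,y\in M\ominus P$. Thus $P\subset M$ is weakly mixing relative to $P$.

Choose a dense sequence of bounded vectors $\xi\in\cK$. For each of them, $x=\xi\otimes\bar\xi$ is a self-adjoint element of $M\ominus P$. Apply Lemma~\ref{L:tower} with $A=B=P$ and $\theta_j=8^{-j}$, and with sets $F_j$ whose union contains a nonzero multiple of each such $x$. For $\Phi(a)=\langle\xi,a\xi\rangle_Q$ and $g\in G$,
\[
\|\Phi(g)\|_2^2=\langle g(\xi\otimes\bar\xi)g^*,\xi\otimes\bar\xi\rangle=\tau(xgxg^*)\leq\|\E_P(xgx)\|_2.
\]
For large $j$, the sum of these terms over $g\in G\cap(D_{j+1}\ominus D_j)$ is at most a constant times $4^{j+1}8^{-j}$. Lemma~\ref{L:coarse} now shows that $\cK$ is coarse. The last assertion follows as in ``$4\Rightarrow3$''.
\end{proof}

By Popa's criterion~\cite{Po2}, two subalgebras $P,Q\subset M$ satisfy $P\not\prec_MQ$ exactly when the $P$--$Q$ bimodule $L^2(M)$ is left weakly mixing. In that case $P$ is diffuse, and we obtain the following.

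\begin{Corollary}
Let $P,Q$ be subalgebras of a separable finite von Neumann algebra $M$. The following conditions are equivalent:
\begin{enumerate}
\item $P\not\prec_MQ$;
\item some unitary operator $u\in P$ satisfies $\lim_{k\to\infty}\|\E_Q(xu^ky)\|_2=0$ for all $x,y\in M$;
\item $L^2(M)$ is a coarse $D$--$Q$ bimodule for some diffuse abelian $D\subset P$.
\end{enumerate}
\end{Corollary}

Similarly, the relative weak asymptotic homomorphism property of a triple $B\subset N\subset M$, studied in~\cite{Ch,FGS}, says that the $B$-bimodule $L^2(M)\ominus L^2(N)$ is left weakly mixing. For $M$ separable and $B$ diffuse, it too is therefore always realized by the powers of one unitary operator.

\subsection{Limits of the main theorem}

\begin{Example}
The arbitrary rate in condition 6 cannot be improved to eventual vanishing. Let $M=L^\infty(\{\pm1\}^{\mathbb Z})\rtimes\mathbb Z$ be the crossed product by the Bernoulli shift, with canonical unitary operator $v$. Let $A=B=\{v\}''$, which is a mixing subalgebra. Put $x=\sum_{j\geq0}2^{-j}r_j\in M\ominus B$, where the $r_j$ are the coordinate functions. For $a=\sum_k\hat a(k)v^k\in B$,
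\[
\E_B(xax)=\frac43\sum_k2^{-|k|}\hat a(k)v^k.
\]
Hence $\E_B(xax)\neq0$ for every nonzero $a\in B$.
\end{Example}

\begin{Example}
The proof of ``$1\Leftrightarrow6$'' does not use separability, but conditions 3--5 require it. Let $I$ be uncountable and $H=\bigoplus_I\mathbb Z$, with generators $h_i$. Let $\Gamma$ be the HNN extension of $H$ having, for each countable $J\subset I$, a stable letter $t_J$ which commutes with $H_J=\bigoplus_J\mathbb Z$. Take $M=L(\Gamma)$ and $A=B=L(H)$.

For $g,g'\in\Gamma\setminus H$, Britton's lemma gives $gh_ig'\notin H$ for all but countably many $i$. So condition 1 holds. However, every unitary operator $u\in B$ lies in some $L(H_J)$, and then $\E_B(t_J^{-1}u^kt_J)=u^k$ for all $k$. So condition 3 fails, and with it 4 and 5.
\end{Example}

\begin{Remark}
One cannot in general take $D=A$, since there are weakly mixing subalgebras which are not mixing \cite[Section 6]{CFM}.

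Assuming $A$ to be diffuse loses nothing. Let $z$ be the largest central projection of $A$ for which $Az$ is atomic. If $z_0\leq z$ is a minimal central projection and $x\in z_0(M\ominus B)$, then $Ax$ is finite dimensional, so condition 2 forces $x=0$. Thus $M\ominus B\subset(1-z)M(1-z)$, and Theorem~\ref{T:main} applies to this corner.
\end{Remark}

\end{document}
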